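\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref,fullpage}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ent}{\mathrm{Ent}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\conv}{\mathrm{conv}}

\title{Convex distance estimates for strongly log-concave measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
First proved by Talagrand for independent variables, the convex distance inequality gives dimension-free concentration for all convex Lipschitz functions on the discrete cube. Adamczak \& Polaczyk (ALEA, 2023) extended it to Bernoulli variables conditioned on their sum, and raised the question of applying their method to strongly log-concave measures. We show that the inequality is false in that class, and we determine the extent of the failure. For measures of rank $k$ and corank $r$, with each element independently deleted with probability $\varepsilon\in[0,1/2]$, the optimal constant is of order $\min\{\sqrt k,r,1/\varepsilon\}$. The lower bound comes from an explicit measure whose holes obey approximate Bose--Einstein statistics. No reversible swap dynamics for this measure satisfies the Adamczak--Polaczyk stability condition with a dimension-free constant.
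\end{abstract}
\tableofcontents

\section{Introduction}
\subsection{Convex distance estimates}

We identify subsets of $[n]:=\{1,\ldots,n\}$ with points of $\{0,1\}^n$. The \emph{convex distance} from such a point $y$ to a non-empty set $A\subseteq\{0,1\}^n$ is
\begin{eqnarray}
d(y,A) & := & \min_{z\in\conv(A)}\|y-z\|,
\end{eqnarray}
where $\|\cdot\|$ is the Euclidean norm. Talagrand \cite[Theorem 4.1.1]{Tal} proved that any random point $Y$ of the cube with independent coordinates satisfies
\begin{eqnarray}
\label{talagrand}
\PP(Y\in A)\,\EE\left[e^{d(Y,A)^2/4}\right] & \le & 1.
\end{eqnarray}
When $Y$ has a general law $\pi$, we define the \emph{convex distance constant} $\tau(\pi)$ as the infimum of those $K>0$ for which every non-empty $A$ satisfies
\begin{eqnarray}
\label{def:tau}
\pi(A)\,\EE\left[e^{d(Y,A)^2/K}\right] & \le & 2.
\end{eqnarray}
Allowing $2$ on the right-hand side only strengthens lower bounds on $\tau$. Applying (\ref{def:tau}) to the sublevel sets of a convex $1$-Lipschitz function $f\colon\R^n\to\R$ gives
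\begin{eqnarray}
\label{concentration}
\PP\left(|f(Y)-\mathrm{median}(f(Y))|\ge t\right) & \le & 8e^{-t^2/\tau(\pi)},\qquad t>0.
\end{eqnarray}
A bound on $\tau(\pi)$ thus controls norms of random sums, suprema of linear processes and largest eigenvalues all at once. It is therefore desirable to know which forms of dependence are compatible with a dimension-free bound.

\subsection{Strongly log-concave measures}

Let $\mu$ be a probability measure on the $k$-element subsets of $[n]$. We call $k$ its \emph{rank} and $r:=n-k$ its \emph{corank}, and we refer to the elements outside a set as its \emph{holes}. The measure is \emph{strongly log-concave} (\textsc{SLC}) if the generating polynomial
\begin{eqnarray}
g_\mu(z) & := & \sum_{x}\mu(x)\prod_{i\in x}z_i
\end{eqnarray}
and all its non-zero partial derivatives, of any order, are log-concave on $(0,\infty)^n$. This notion is due to Gurvits \cite{Gur}, and it coincides with the Lorentzian property of Br\"and\'en \& Huh \cite{BH}. It covers the uniform law on the bases of any matroid \cite{AOV,BH}. It also covers all homogeneous \emph{strongly Rayleigh} measures \cite{BBL}, such as weighted spanning trees, determinantal projection measures and Bernoulli variables conditioned on their sum.

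Given $X\sim\mu$ and $\varepsilon\in[0,1)$, the \emph{thinning} $\mu_\varepsilon$ is the law of the set obtained by deleting each element of $X$ independently with probability $\varepsilon$. In particular, $\mu_0=\mu$.

For the Hamming metric, concentration in these classes is well understood. Pemantle \& Peres \cite{PP} proved that Lipschitz functions of strongly Rayleigh measures are sub-Gaussian at scale $\sqrt k$, and Hermon \& Salez \cite{HS} established a corresponding modified log-Sobolev inequality. Cryan, Guo \& Mousa \cite{CGM} obtained both properties for all \textsc{SLC} measures, using the bases-exchange walk. At this level, strong log-concavity is as good as the strong Rayleigh property.

\subsection{Result and related works}

Much less is known about the convex distance. The closest earlier result is the following.

\begin{theorem}[Adamczak \& Polaczyk, \cite{AP}]\label{th:AP}
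If $\mu$ is the law of independent Bernoulli variables, with arbitrary parameters, conditioned on their sum, then $\tau(\mu)\le 84$.
\end{theorem}

Their proof goes through a general criterion. Consider a reversible Markov generator whose moves flip one coordinate or swap two, and let $\rho$ be its modified log-Sobolev constant. The generator is \emph{$R$-stable} if $\rho>0$ and, from every state, each coordinate changes at rate at most $R\rho$. It is shown in \cite{AP} that stability implies a convex distance inequality whose constant depends only on $R$. The authors also raise the question of whether the bases-exchange walk of an \textsc{SLC} measure is stable. Any other stable walk would serve the same purpose, so the underlying problem is this one.

\begin{question}\label{question}
Is $\tau(\mu)$ bounded by a universal constant over all \textsc{SLC} measures $\mu$?
\end{question}

The answer is negative. We identify the worst-case order of $\tau$ in terms of the rank, the corank and the amount of thinning. Write $\tau_\star(k,r,\varepsilon)$ for the supremum of $\tau(\mu_\varepsilon)$ over all \textsc{SLC} measures $\mu$ of rank $k$ and corank $r$.

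\begin{theorem}[Optimal convex distance constant]\label{th:main}
For all $k,r\ge1$ and $\varepsilon\in[0,1/2]$, with the convention $1/0=\infty$,
\begin{eqnarray}
\frac{1}{1500}\min\left\{\sqrt k,\,r,\,\frac1\varepsilon\right\} \ \le & \tau_\star(k,r,\varepsilon) & \le \ 48\min\left\{\sqrt k,\,r,\,\frac1\varepsilon\right\}.
\end{eqnarray}
\end{theorem}

At $\varepsilon=0$, this says that the bound of order $\sqrt k$ inherited from Hamming concentration cannot be improved once $r\ge\sqrt k$. The main novelty is the lower bound, which rests on one example. Fix an integer $N\ge1$ and two disjoint blocks $V_1,V_2$ of size $N^2$. On the subsets of $V_1\cup V_2$ with exactly $N$ holes, define
\begin{eqnarray}
\label{def:nu}
\nu^N(x) & \propto & |V_1\setminus x|!\ \,|V_2\setminus x|!\,.
\end{eqnarray}
This measure has rank $k=2N^2-N$ and corank $N$. The factorials are the familiar weights of P\'olya's urn, or of Bose--Einstein statistics, and they make holes attract one another. We will see that $\nu^N$ is nevertheless \textsc{SLC}. The failure of concentration is visible on a Euclidean norm, and it rules out every stable walk.

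\begin{corollary}[Explicit obstruction]\label{co:obstruction}
Let $X$ be distributed according to the \textsc{SLC} measure $\nu^N$.
\begin{enumerate}
\item[(i)] The convex $1$-Lipschitz function $f(z)=\big(\sum_{i\in V_1}(1-z_i)^2\big)^{1/2}$ has $\var f(X)\ge N/512$.
\item[(ii)] If a $\nu^N$-reversible generator is $R$-stable, then $R\ge N/24$.
\end{enumerate}
Both lower bounds are of order $\sqrt k$.
\end{corollary}

In the other direction, any fixed amount of thinning restores a dimension-free constant. This applies directly to determinantal measures with a spectral margin.

\begin{corollary}[Determinantal measures]\label{co:dpp}
Let $\varepsilon\in(0,1)$, and let $\pi$ be a determinantal measure whose Hermitian kernel has its spectrum in $[0,1-\varepsilon]$ or in $[\varepsilon,1]$. Then $\tau(\pi)\le12/\varepsilon$.
\end{corollary}

Our upper bounds use known tools: the entropy contraction of \cite{CGM}, and the self-bounding approach to the convex distance of Boucheron, Lugosi \& Massart \cite{BLM}, which is also followed in \cite{AP}. For ultra-log-concave measures with downward closed support, the inequality in Lemma \ref{lm:entropy} below appears in the recent work of Chen \& Wang \cite{CW}. We do not decide whether $\tau$ is bounded on the smaller classes of strongly Rayleigh measures or uniform matroid bases: for large $N$, the measure $\nu^N$ belongs to neither.

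\section{Proofs}

Besides (\ref{talagrand}), we use the following published facts. As usual, the entropy of a positive random variable $Z$ is $\ent(Z):=\EE[Z\log Z]-\EE[Z]\log\EE[Z]$.
\begin{enumerate}
\item[(F1)] A measure $\mu$ of rank $k\ge2$ is \textsc{SLC} if its support is the set of bases of a matroid and, for every set $T$ of size $k-2$, the quadratic form $\big(\prod_{i\in T}\partial_i\big)g_\mu$ has at most one positive eigenvalue \cite[Theorems 2.25 and 2.30]{BH}.
\item[(F2)] Homogeneous strongly log-concave polynomials with non-negative coefficients are closed under products, and under linear changes of variables with non-negative coefficients \cite[Theorem 2.10 and Corollary 2.32]{BH}.
\item[(F3)] Let $X$ have an \textsc{SLC} law of rank $k\ge1$, and let $L$ be obtained by removing a uniformly chosen element from $X$. Then $\ent(\EE[F(X)|L])\le(1-\frac1k)\ent(F(X))$ for every positive function $F$ \cite{CGM}.
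\end{enumerate}

\subsection{Attracting holes}

We first check that the attraction in (\ref{def:nu}) is compatible with strong log-concavity.

\begin{lemma}[Signature computation]\label{lm:slc}
The measure $\nu^N$ is \textsc{SLC} for every $N\ge1$.
\end{lemma}
\begin{proof}
For $N=1$ the generating polynomial is linear, so assume $N\ge2$. The support consists of all sets of size $k$, which are the bases of a uniform matroid. Fix a set $T$ of size $k-2$. Put $J_1:=V_1\setminus T$ and $J_2:=V_2\setminus T$, and let $p,q$ be their sizes. For distinct $i,j\notin T$, the weight of $T\cup\{i,j\}$ in (\ref{def:nu}), divided by $p!\,q!$, equals
\[
\frac1{p(p-1)}\ \text{ if }i,j\in J_1,\qquad \frac1{q(q-1)}\ \text{ if }i,j\in J_2,\qquad \frac1{pq}\ \text{ otherwise.}
\]
Let $\bar z_1,\bar z_2$ be the averages of a real vector $z$ over $J_1,J_2$, an empty average being $0$. The quadratic form in (F1) is then a positive multiple of
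\begin{eqnarray}
\mathcal Q(z) & = & \sum_{\substack{i,j\in J_1\\ i\ne j}}\frac{z_iz_j}{p(p-1)}+2\bar z_1\bar z_2+\sum_{\substack{i,j\in J_2\\ i\ne j}}\frac{z_iz_j}{q(q-1)},
\end{eqnarray}
where the sums run over ordered pairs. If $p\ge2$, the Cauchy--Schwarz inequality gives
\begin{eqnarray*}
\sum_{\substack{i,j\in J_1\\ i\ne j}}z_iz_j \ = \ p^2\bar z_1^2-\sum_{i\in J_1}z_i^2 & \le & p(p-1)\bar z_1^2.
\end{eqnarray*}
Hence the first sum in $\mathcal Q$ is at most $\bar z_1^2$. This also holds if $p\le1$, since the sum is then empty. Treating the second block in the same way, we find $\mathcal Q(z)\le(\bar z_1+\bar z_2)^2$. Thus $\mathcal Q$ is non-positive on a hyperplane, so it has at most one positive eigenvalue, and (F1) applies.
\end{proof}

Write $H(x):=|V_1\setminus x|$ for the number of holes in the first block. Under the uniform law, $H$ would fluctuate on the scale $\sqrt N$. Under $\nu^N$, it spreads over its whole range.

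\begin{lemma}[Macroscopic fluctuations]\label{lm:holes}
If $X\sim\nu^N$, then
\begin{eqnarray}
\label{flat}
\PP(H(X)=a) & \ge & \frac{1}{2(N+1)},\qquad a\in\{0,\ldots,N\}.
\end{eqnarray}
In particular, $\PP(H(X)\le N/8)\ge1/16$ and $\PP(H(X)\ge N/2)\ge1/4$.
\end{lemma}
\begin{proof}
Put $m:=N^2$. There are $\binom ma\binom m{N-a}$ sets with $H=a$, each of weight $a!(N-a)!$. Therefore $\PP(H(X)=a)$ is proportional to
\begin{eqnarray*}
w_a & := & \prod_{i=0}^{a-1}\left(1-\frac im\right)\prod_{j=0}^{N-a-1}\left(1-\frac jm\right).
\end{eqnarray*}
We have $1\ge w_a\ge1-\frac1m\left(\binom a2+\binom{N-a}2\right)\ge\frac12$, which proves (\ref{flat}). The last claims follow because $\lfloor N/b\rfloor+1\ge(N+1)/b$ for every integer $b\ge1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:obstruction}]
We have $f(X)=\sqrt{H(X)}$. Writing the variance in terms of two independent copies and using Lemma \ref{lm:holes}, we get
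\begin{eqnarray*}
\var f(X) & \ge & \frac1{16}\cdot\frac14\left(\sqrt{N/2}-\sqrt{N/8}\right)^2 \ = \ \frac N{512}.
\end{eqnarray*}
For (ii), note that every move within the support is a swap. It fills one of the $N$ holes and changes $H$ by at most $1$. Stability therefore bounds the total jump rate by $NR\rho$, and the Dirichlet form satisfies $\mathcal E(H,H)\le NR\rho/2$. By (\ref{flat}), the variance of $H(X)$ is at least half that of the uniform law on $\{0,\ldots,N\}$, hence at least $N^2/24$. Finally, expanding the modified log-Sobolev inequality $\rho\,\ent(F(X))\le\mathcal E(F,\log F)$ at $F=1+tH$, as $t\to0$, gives $\rho\,\var H(X)\le2\mathcal E(H,H)$. Thus $N^2/24\le NR$.
\end{proof}

These fluctuations survive a thinning of order $1/N$.

\begin{proposition}[Lower bound]\label{pr:lower}
If $0\le\varepsilon\le\frac1{16N}$, then $\tau(\nu^N_\varepsilon)\ge N/45$.
\end{proposition}
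\begin{proof}
Let $Y$ be the thinning of $X\sim\nu^N$, and set $A:=\{y\colon H(y)\le N/4\}$. Given $X$, the non-negative variable $H(Y)-H(X)$ has mean at most $\varepsilon N^2\le N/16$. By Markov's inequality, it is at most $N/8$ with probability at least $1/2$. Lemma \ref{lm:holes} then yields
\begin{eqnarray}
\label{twosets}
\PP(Y\in A)\ \ge\ \frac1{32}, & & \PP\left(H(Y)\ge\frac N2\right)\ \ge\ \frac14.
\end{eqnarray}
Fix $y$ with $H(y)\ge N/2$, and put $J:=V_1\setminus y$. Every $z\in A$ satisfies
\[
\sum_{j\in J}z_j\ \ge\ |J|-\frac N4\ \ge\ \frac{|J|}2,
\]
and hence so does every $z\in\conv(A)$. Since $y$ vanishes on $J$, the Cauchy--Schwarz inequality gives $d(y,A)^2\ge|J|/4\ge N/8$. In view of (\ref{twosets}), any $K$ satisfying (\ref{def:tau}) must obey $e^{N/(8K)}\le256$. The claim follows since $8\log256<45$.
\end{proof}

\subsection{Deletion estimate}

All our upper bounds come from one inequality, which involves only the effect of deleting an element. For $u,v>0$, put $\Phi(u,v):=u\log(u/v)-u+v$. A \emph{marginal} of a measure $\mu$ is the law of $X\cap V$, where $X\sim\mu$ and $V$ is a fixed subset of the ground set.

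\begin{lemma}[Entropy and deletions]\label{lm:entropy}
Suppose that the law of $Y$ is a marginal on $V$ of an \textsc{SLC} measure. Then, for every $F\colon\{0,1\}^V\to(0,\infty)$,
\begin{eqnarray}
\ent(F(Y)) & \le & \EE\left[\sum_{i\in Y}\Phi\big(F(Y),F(Y\setminus\{i\})\big)\right].
\end{eqnarray}
\end{lemma}
\begin{proof}
Write $Y=X\cap V$, where $X$ has an \textsc{SLC} law of rank $k$; the case $k=0$ is trivial. Extend $F$ to all sets by $F(x):=F(x\cap V)$, and let $L$ be as in (F3). The chain rule reads
\begin{eqnarray*}
\ent(F(X)) & = & \ent\big(\EE[F(X)|L]\big)+\EE\big[\ent(F(X)|L)\big].
\end{eqnarray*}
Together with (F3), it gives $\ent(F(X))\le k\,\EE[\ent(F(X)|L)]$. We now use the formula $\ent(Z)=\min_{v>0}\EE[\Phi(Z,v)]$ conditionally on $L$, with $v=F(L)$:
\begin{eqnarray*}
\ent(F(X)) & \le & k\,\EE\big[\Phi(F(X),F(L))\big] \ = \ \EE\left[\sum_{i\in X}\Phi\big(F(X),F(X\setminus\{i\})\big)\right].
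\end{eqnarray*}
The terms with $i\notin V$ vanish, which completes the proof.
\end{proof}

The convex distance also reacts to insertions. Lemma \ref{lm:entropy} controls those too, provided that deleting an element never makes a set much less likely.

\begin{proposition}[Deletion-tolerant measures]\label{pr:tolerant}
Let $\pi$ be a marginal of an \textsc{SLC} measure. Suppose that, for some $\Lambda\ge1$,
\begin{eqnarray}
\label{tolerance}
\pi(y) & \le & \Lambda\,\pi(y\setminus\{i\})\qquad\text{for all $y$ and all $i\in y$.}
\end{eqnarray}
Then $Y\sim\pi$ satisfies $\pi(A)\,\EE\big[e^{d(Y,A)^2/(12\Lambda)}\big]\le1$ for every non-empty $A$.
\end{proposition}
\begin{proof}
We may assume that $\pi(A)>0$. Put $h(y):=d(y,A)^2$, and let $y^j$ denote $y$ with its $j$-th coordinate flipped. We need two standard estimates:
\begin{eqnarray}
\label{selfbounding}
|h(y)-h(y^j)|\ \le\ 1, & & \sum_j\big(h(y)-h(y^j)\big)_+^2\ \le\ 4h(y).
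\end{eqnarray}
The first holds because, for each $z\in\conv(A)$, the flip changes $\|y-z\|^2$ by $|1-2z_j|\le1$ in absolute value. For the second, let $z^*$ be the point of $\conv(A)$ closest to $y$. The squared distance to $\conv(A)$ is convex, with gradient $2(y-z^*)$ at $y$. Hence $h(y)-h(y^j)\le2|y_j-z_j^*|$, and we sum the squares of the positive parts.

Fix $\lambda\in[-\frac12,\frac12]$ and apply Lemma \ref{lm:entropy} to $F=e^{\lambda h}$. The right-hand side is a sum over the edges $\{y,y\setminus\{i\}\}$ of the cube. On such an edge, call the endpoints $u,v$, with $h(u)\ge h(v)$. Taylor's formula gives
\begin{eqnarray*}
\Phi(e^s,e^t) \ = \ e^t-e^s-e^s(t-s) & \le & \tfrac12(t-s)^2\max\{e^s,e^t\}.
\end{eqnarray*}
By the first part of (\ref{selfbounding}), we have $\max\{F(u),F(v)\}\le2F(u)$. By (\ref{tolerance}), we have $\pi(y)\le\Lambda\pi(u)$, whichever endpoint $u$ is. The edge therefore contributes at most
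\[
\Lambda\lambda^2\,\pi(u)F(u)\big(h(u)-h(v)\big)^2.
\]
Summing over edges and using the second part of (\ref{selfbounding}), we obtain
\begin{eqnarray}
\label{herbst}
\ent\left(e^{\lambda h(Y)}\right) & \le & c\lambda^2\,\EE\left[h(Y)e^{\lambda h(Y)}\right],\qquad c:=4\Lambda.
\end{eqnarray}
In terms of $\psi(\lambda):=\log\EE[e^{\lambda h(Y)}]$, this reads $\lambda\psi'-\psi\le c\lambda^2\psi'$. Equivalently, the function $\lambda\mapsto(\frac1\lambda-c)\psi(\lambda)$, extended by continuity at $0$, is non-increasing on $[-\frac12,\frac12]$. Comparing its values at $\frac1{3c}$ and $-\frac1c$ gives
\begin{eqnarray*}
\psi\left(\frac1{3c}\right) & \le & -\psi\left(-\frac1c\right) \ \le \ \log\frac1{\pi(A)},
\end{eqnarray*}
where the last step uses the fact that $h$ vanishes on $A$.
\end{proof}

Every thinning of an \textsc{SLC} measure $\mu$ with $\varepsilon\in(0,1)$ falls under this proposition. Indeed, by (F2), the polynomial $g_\mu((1-\varepsilon)z+\varepsilon z')$ generates an \textsc{SLC} measure on two copies of $[n]$, whose marginal on the first copy is $\mu_\varepsilon$. Moreover, for $|y|\le k$,
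\begin{eqnarray*}
\mu_\varepsilon(y) & = & (1-\varepsilon)^{|y|}\varepsilon^{k-|y|}\,\mu(\{x\colon x\supseteq y\}),
\end{eqnarray*}
so (\ref{tolerance}) holds with $\Lambda=1/\varepsilon$. We conclude that
\begin{eqnarray}
\label{noise}
\tau(\mu_\varepsilon) & \le & \frac{12}\varepsilon.
\end{eqnarray}

\begin{proof}[Proof of Corollary \ref{co:dpp}]
Let $M$ be the kernel. Complementation replaces $M$ by $I-M$ and preserves $\tau$, so we may assume that the spectrum lies in $[0,1-\varepsilon]$. Comparing inclusion probabilities shows that $\pi$ is the thinning of the determinantal measure with kernel $M/(1-\varepsilon)$. The latter is a marginal of a determinantal projection measure $\mu$ \cite[Section 8]{Lyons}, and $\mu$ is \textsc{SLC} \cite{BBL,BH}. Thus $\pi$ is a marginal of $\mu_\varepsilon$. Passing to a marginal cannot increase $\tau$, as one sees by applying (\ref{def:tau}) to cylinder sets. The claim now follows from (\ref{noise}).
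\end{proof}

\subsection{The optimal order}

We can now complete the proof of Theorem \ref{th:main}.

\paragraph{Upper bound.} Put $s:=\min\{\sqrt k,r\}\ge1$. By (\ref{noise}), it suffices to show that $\tau(\mu_\varepsilon)\le48s$. Write $Y=X\cap\xi$, where $X\sim\mu$ and $\xi$ is an independent set containing each element independently with probability $1-\varepsilon$. Fix $A$ with $\delta:=\mu_\varepsilon(A)>0$, and define
\begin{eqnarray*}
B & := & \left\{b\subseteq[n]\colon|b|=k,\ \PP(b\cap\xi\in A)\ge\delta/2\right\}.
\end{eqnarray*}
Conditioning on $X$ gives $\delta\le\mu(B)+\delta/2$, so $\mu(B)\ge\delta/2$. For an arbitrary set $x$, let $\ell(x):=\min_{b\in B}|x\setminus b|$. We claim that
\begin{eqnarray}
\label{hamming}
\EE\left[e^{\ell(X)/s}\right] & \le & \frac{2e^2}\delta.
\end{eqnarray}
If $s=r$, this follows from $\ell\le r$. If $s=\sqrt k$, it is the Hamming concentration of \cite{CGM}, whose short proof we include. Deleting an element changes $\ell$ by at most $1$, and $e^t-1-t\le t^2$ for $|t|\le1$. Hence Lemma \ref{lm:entropy} gives
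\[
\ent\big(e^{\lambda\ell(X)}\big)\ \le\ k\lambda^2\,\EE\big[e^{\lambda\ell(X)}\big],\qquad|\lambda|\le1.
\]
In other words, $\lambda\mapsto\lambda^{-1}\log\EE[e^{\lambda\ell(X)}]$ has derivative at most $k$. Integrating from $-1/\sqrt k$ to $1/\sqrt k$, we get $\EE[e^{\ell(X)/\sqrt k}]\,\EE[e^{-\ell(X)/\sqrt k}]\le e^2$. The second factor is at least $\mu(B)$, and (\ref{hamming}) follows.

Now fix $x$ of size $k$, and choose $b\in B$ attaining $\ell(x)$. The sets $x\cap\xi$ and $b\cap\xi$ differ in at most $2\ell(x)$ coordinates, so the triangle inequality gives
\begin{eqnarray*}
d(x\cap\xi,A)^2 & \le & 4\ell(x)+2\,d(b\cap\xi,A)^2.
\end{eqnarray*}
The set $b\cap\xi$ has independent coordinates, so $\EE[e^{d(b\cap\xi,A)^2/4}]\le2/\delta$ by (\ref{talagrand}). Using Jensen's inequality and $s\ge1$, we deduce that
\begin{eqnarray*}
\EE\left[e^{d(x\cap\xi,A)^2/(48s)}\right] & \le & e^{\ell(x)/(12s)}\left(\frac2\delta\right)^{1/6}.
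\end{eqnarray*}
We average over $x\sim\mu$, and use (\ref{hamming}) and Jensen's inequality again:
\begin{eqnarray*}
\EE\left[e^{d(Y,A)^2/(48s)}\right] & \le & \left(\frac{2e^2}\delta\right)^{1/12}\left(\frac2\delta\right)^{1/6} \ \le \ \frac2\delta.
\end{eqnarray*}
This is (\ref{def:tau}) with $K=48s$.

\paragraph{Lower bound.} By (F2), adding elements that are always present, or always absent, preserves strong log-concavity. It cannot decrease $\tau(\mu_\varepsilon)$, because the old thinned measure is a marginal of the new one. Hence $\tau_\star(k,r,\varepsilon)$ is non-decreasing in $k$ and $r$.

Put $t:=\min\{\sqrt k,r,1/\varepsilon\}$. If $t\ge16$, take $N:=\lfloor t/16\rfloor\ge t/32$. Then $2N^2-N\le k$, $N\le r$ and $\varepsilon\le1/(16N)$. Lemma \ref{lm:slc} and Proposition \ref{pr:lower} give
\begin{eqnarray*}
\tau_\star(k,r,\varepsilon) & \ge & \frac N{45} \ \ge \ \frac t{1440}.
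\end{eqnarray*}
If $t<16$, let $\mu$ be uniform on the two singletons of $\{1,2\}$, and let $A:=\{y\colon y_1=0\}$. For $Y\sim\mu_\varepsilon$, we have $\PP(Y\in A)\ge1/2$ and $\PP(d(Y,A)=1)\ge1/4$, since $\varepsilon\le1/2$. Thus (\ref{def:tau}) forces $e^{1/K}\le16$, and $\tau_\star(k,r,\varepsilon)\ge1/3\ge t/48$. This finishes the proof. \qed

\end{document}
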